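\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DGal}{DGal}

\title{Quantum integrable systems and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braverman, Etingof and Gaitsgory proved that the $D$-module of a quantum
completely integrable system is holonomic and irreducible over the generic
point of the spectrum. They deduced that its differential Galois group is
reductive at generic eigenvalues, and obtained a criterion for algebraic
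integrability. We give a shorter proof of these results in the same
generality. Irreducibility follows from the exactness of a Koszul complex
and the left exactness of a top $\Tor$ functor, with no filtrations or
growth estimates. The same complex gives holonomicity. The criterion is
deduced without Makar-Limanov's theorem on centralizers.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{}
A classical system with $n$ degrees of freedom is integrable when it has
$n$ independent integrals in involution. After quantization the integrals
become commuting differential operators. Braverman, Etingof and Gaitsgory
\cite{BEG} formalized this as follows. Fix a smooth connected variety $X$
of dimension $n$ over an algebraically closed field $k$ of characteristic
zero. A \emph{quantum completely integrable system} (QCIS)
$S=(\Lambda,\theta)$ consists of an irreducible affine variety $\Lambda$
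of dimension $n$ and an injective algebra map $\theta$ from $\OO(\Lambda)$
to the ring $D(X)$ of differential operators.

For a field $K\supset k$ and a point $\lambda\in\Lambda(K)$, the
eigenvalue problem
\begin{equation}\label{eig}
\theta(g)\psi=g(\lambda)\psi,\qquad g\in\OO(\Lambda),
\end{equation}
is encoded by the $D$-module $\MM_\lambda=D(X)\otimes_{\OO(\Lambda)}K$ on
$X_K$, with generator $\one=1\otimes1$. If $K=k(\Lambda)$ and $\lambda$ is
the tautological point, this module is denoted by $\MM_S$. Its generic
rank is the \emph{rank} $\rk(S)$. The system is \emph{algebraically
integrable} if $\theta(\OO(\Lambda))\subset\theta'(\OO(\Lambda'))$ for
some QCIS $(\Lambda',\theta')$ of rank $1$.

\subsection{}\label{main}
Our purpose is a short proof of the following result, which combines
Theorems 0.3, 0.4 and 1.6 of \cite{BEG}. As in \cite[3.4]{BEG}, the
criterion is stated for systems of non-zero rank.

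\begin{theorem}
Let $S$ be a QCIS and let $\lambda\in\Lambda(K)$ be in generic position
(cf.~\ref{generic}).
\begin{enumerate}
\item $\MM_S$ is holonomic and irreducible, and $\MM_\lambda$ is holonomic
and semisimple.
\end{enumerate}
Suppose in addition that $\rk(S)\ne0$.
\begin{enumerate}\setcounter{enumi}{1}
\item $\MM_\lambda$ is smooth on a dense open subset, and is the
Goresky--MacPherson extension of its restriction to any such subset.
\item The differential Galois group $G$ of $\MM_\lambda$ is reductive.
\item $S$ is algebraically integrable $\iff$ $G$ is commutative $\iff$
$G$ is triangular.
\end{enumerate}
\end{theorem}

The last assertion was used in \cite{CEO} to prove the Chalykh--Veselov
conjecture for all root systems.

\subsection{}
The central point is irreducibility. It is proved in
\cite[Section 7 and Appendix]{BEG} by comparing the dimensions of a module
over three filtered rings: $D(X)$, $D(X)\otimes\OO(\Lambda)$ and
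$D(X)\otimes k(\Lambda)$. The argument combines two change-of-ring
inequalities, Bernstein's inequality, and the drop of dimension in proper
quotients of $D(X)$. Bavula \cite[Section 5]{Ba} extended it to other
algebras by using Gelfand--Kirillov dimension. The proof of (4) in
\cite{BEG} also relies on Makar-Limanov's theorem that the centralizer of
$\theta(\OO(\Lambda))$ is commutative \cite[Section 6]{BEG}.

We use none of these ingredients for irreducibility. It amounts to the
statement that \emph{a non-zero eigenvector with algebraically independent
eigenvalues is killed by no non-zero operator defined over $k$}
(cf.~\ref{key}). The eigenvectors in a module $N$ form a group $\Tor_n$.
This functor is left exact, since $\Tor_{n+1}$ vanishes for $D$-modules.
So the eigenvectors survive in $Q\otimes_{D(X)}N$, where $Q$ is the skew
field of fractions of $D(X)$, and there every non-zero operator is
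invertible.

Holonomicity is read off from the same Koszul complex by the usual $\Ext$
criterion. For (4) we adjoin a single commuting operator, so the structure
of the whole centralizer plays no role.

\subsection{}
The closest precedent for the method that we know is the work of Resco
\cite{Re}. He bounded the transcendence degree of subfields of a skew
field $Q$ through the Krull and global dimensions of
$Q\otimes k(t_1,\dots,t_n)$. Applying the top $\Tor$ functor to a
localization map is a device familiar from the computation of the global
dimension of the Weyl algebra \cite{Ro}. What we add is the observation
that these tools give irreducibility. The descent and Tannakian arguments
below are standard, and the description of endomorphisms of $\MM_S$ by
commuting operators, reproved in \ref{ai}, comes from \cite[2.2]{BEG}.

\subsection{}
Section 1 states the irreducibility theorem and passes from $\MM_S$ to
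$\MM_\lambda$. Sections 2 and 3 treat algebraic integrability and the
Galois group. The irreducibility theorem is proved in Section 4, which may
be read first. The Appendix recalls an elementary proof of the vanishing
of $\Tor_{n+1}$.

\subsection{Notations and standard facts}\label{facts}
As in \cite[1.1]{BEG}, we take $X$ affine; see the remark in \ref{pf} for
the general case. We put $D=D(X)$, $D_K=D\otimes_kK=D(X_K)$,
$A=\OO(\Lambda)$ and $F=k(\Lambda)$, and identify $A$ with its image in
$D$. A $D$-module is \emph{smooth} if it is $\OO$-coherent. A subgroup of
$GL(V)$ is \emph{triangular} if it preserves a complete flag over the
algebraic closure of the ground field.

Let $Y$ be a smooth geometrically connected affine variety of dimension
$n$ over a field $K$ of characteristic zero. We use the following textbook
facts. Only (a) and (b) enter the proof of irreducibility.

\begin{enumerate}
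\item[(a)] $D(Y)$ is a Noetherian domain. Hence it has a skew field of
fractions, which is flat over $D(Y)$ \cite[Chapters 2 and 15]{MR}.

\item[(b)] $\Tor_i^{D(Y)}(-,-)=0$ for $i>n$ (\cite{Ro}, \cite{Ch}; see the
Appendix).

\item[(c)] A finitely generated module $M$ with
$\Ext^i_{D(Y)}(M,D(Y))=0$ for $i\ne n$ is holonomic. Holonomicity is
preserved by quotients and by extension of scalars. A holonomic module has
finite length and is smooth on a dense open subset. It is the
Goresky--MacPherson extension from a dense open $U$ if and only if it has
no non-zero submodule or quotient supported on $Y\setminus U$
\cite[2.6, 3.1, 3.4]{HTT}.

\item[(d)] Let $M$ be smooth on an open $U$, and let $y\in U(K)$. The
differential Galois group $\DGal(M,y)$ is a closed subgroup of $GL(M_y)$.
Taking the fiber at $y$ is an equivalence from the tensor category
generated by $M|_U$ (closed under duals and subquotients) to the category
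of finite-dimensional representations of this group \cite{De}, \cite{Ka}.
\end{enumerate}

\section{The eigenvalue problem in generic position}

\subsection{}\label{generic}
Choose a countable algebraically closed subfield $k_0\subset k$ over which
$X$ and $S$ have models $X_0$ and $S_0=(\Lambda_0,\theta_0)$. Following
\cite[1.3]{BEG}, we say that $\lambda\in\Lambda(K)$ is \emph{in generic
position} if the map $\OO(\Lambda_0)\to K$ is injective. This excludes
countably many proper subvarieties of $\Lambda$.

Put $F_0=k_0(\Lambda_0)$ and $\MM_0=\MM_{S_0}$. For $\lambda$ in generic
position, $K$ is an extension of $F_0$ and
\begin{equation}\label{base}
\MM_\lambda=\MM_0\otimes_{F_0}K .
\end{equation}
This applies in particular to $\MM_S$, so all these modules have rank
$\rk(S)$.

\subsection{}\label{irr}
The following theorem is proved in Section 4.

\begin{theorem}
For every QCIS $S$, the module $\MM_S$ is holonomic and irreducible.
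\end{theorem}

\begin{corollary}
Let $\lambda$ be in generic position. Then $\MM_\lambda$ is holonomic and
semisimple. If $\rk(S)\neq0$ and $U\subset X_K$ is dense and open, then
$\MM_\lambda$ is the Goresky--MacPherson extension of $\MM_\lambda|_U$,
and $\End(\MM_\lambda)=\End(\MM_\lambda|_U)$.
\end{corollary}

\begin{proof}
We apply the theorem to $S_0$. Holonomicity follows from \eqref{base}.

Suppose first that $K$ is algebraically closed. The group
$\Gamma=\operatorname{Aut}(K/F_0)$ acts on $\MM_0\otimes_{F_0}K$ and
permutes its submodules. Its fixed field is $F_0$, so a $\Gamma$-stable
$K$-subspace is spanned by its intersection with $\MM_0$. Thus the only
$\Gamma$-stable submodules are $0$ and $\MM_\lambda$. The socle is stable,
and is non-zero by finiteness of length. Hence $\MM_\lambda$ is
semisimple. The $\OO$-torsion submodule is stable, and is proper if
$\rk(S)\ne0$. Hence $\MM_\lambda$ is torsion-free in that case.

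Both properties descend from $\bar K$ to an arbitrary $K$. For
semisimplicity, take a projection of $\MM_\lambda\otimes\bar K$ onto a
submodule $N\otimes\bar K$, and apply a $K$-linear retraction
$\bar K\to K$ to obtain a projection of $\MM_\lambda$ onto $N$.

Let $\rk(S)\ne0$. By semisimplicity, all submodules and quotients of
$\MM_\lambda$ are torsion-free, so \ref{facts}(c) applies. Finally, let
$j:U\to X_K$ be the inclusion. An endomorphism of $j^*\MM_\lambda$ acts on
$j_*j^*\MM_\lambda\supset\MM_\lambda$. It preserves $\MM_\lambda$, because
the image of the induced map
$\MM_\lambda\to j_*j^*\MM_\lambda/\MM_\lambda$ is a torsion quotient of
$\MM_\lambda$.
\end{proof}

This gives parts (1) and (2) of Theorem \ref{main}.

\section{Algebraic integrability}

\subsection{}\label{deg}
In this section and the next, $r=\rk(S)$ is non-zero and $\lambda$ is in
generic position. Let $y\in X(K)$ be any point near which $\MM_\lambda$ is
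smooth. Such points exist because $X(k)$ is dense in $X_K$. Let $V$ be the
fiber at $y$ and put $G=\DGal(\MM_\lambda,y)$. By Corollary \ref{irr} and
\ref{facts}(d),
\[
E_\lambda:=\End(\MM_\lambda)=\End_G(V),\qquad \dim_KV=r .
\]

Let $d\le r$ be the largest value of $\dim_KK[e]$ for $e\in E_\lambda$.
\emph{This number does not depend on $K$ or $\lambda$.} Indeed, $\MM_0$ is
finitely generated, so $E_\lambda=\End(\MM_0)\otimes_{F_0}K$ by
\eqref{base}. Linear independence of $1,e,\dots,e^{m-1}$ is a Zariski open
condition on $e$, defined over the infinite field $F_0$. So it can be met
over $K$ if and only if it can be met over $F_0$.

\subsection{}\label{ai}
We compute $d$ using the module $\MM_S=D\otimes_AF$.

\begin{lemma}
$S$ is algebraically integrable if and only if $d=r$.
\end{lemma}

\begin{proof}
Let $A'\supset A$ be a finitely generated commutative subalgebra of $D$.
Right multiplication embeds the domain $F'=A'\otimes_AF$ in $\End(\MM_S)$,
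as one sees by evaluating at $\one$. So $F'$ is a field of finite degree
over $F$, and $A'$ defines a QCIS $S'$ with $k(\Lambda')=F'$. Since
$\MM_{S'}=D\otimes_{A'}F'=\MM_S$, we have
\[
r=\rk(S')\cdot[F':F].
\]
It therefore suffices to show that the fields $F'$ are exactly the
algebras $F[e]$ with $e\in\End(\MM_S)$.

Each $F'$ has this form by the primitive element theorem. Conversely,
given $e$, write $e(\one)=L\otimes a^{-1}$ with $L\in D$ and
$0\neq a\in A$. For $g\in A$ we have $g\otimes1=1\otimes g$ in $\MM_S$.
Applying $e$ gives $gL\otimes a^{-1}=Lg\otimes a^{-1}$, so $gL=Lg$ because
$D$ is a domain. Then $A'=A[L]$ is commutative and $F'=F[e]$.
\end{proof}

\section{The differential Galois group}

\subsection{}
We can now prove parts (3) and (4) of Theorem \ref{main}.

\begin{theorem}
The group $G$ is reductive, and each of the following conditions implies
the other two:
\begin{enumerate}
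\item $S$ is algebraically integrable;
\item $G$ is commutative;
\item $G\subset GL(V)$ is triangular.
\end{enumerate}
\end{theorem}

\begin{proof}
The restriction of the semisimple module $\MM_\lambda$ to an open subset
is semisimple. So $V$ is a faithful completely reducible representation of
$G$, and in characteristic zero it remains so over $\bar K$. In each
irreducible summand of $V\otimes\bar K$, the invariants of the unipotent
radical form a non-zero subrepresentation. Hence the unipotent radical
acts trivially, and $G$ is reductive.

(1)$\Rightarrow$(2). By Lemma \ref{ai}, $G$ commutes with an operator $e$
on $V$ whose minimal polynomial has degree $r=\dim V$. The centralizer of
such an operator consists of polynomials in $e$.

(2)$\Rightarrow$(3). Commuting matrices preserve a complete flag over
$\bar K$.

(3)$\Rightarrow$(1). By complete reducibility, $V\otimes\bar K$ is a
direct sum of $r$ invariant lines. Multiplying them by distinct scalars
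gives an element of $E_\lambda\otimes\bar K$ with $r$ distinct
eigenvalues. Thus $d=r$ by \ref{deg}, and Lemma \ref{ai} applies.
\end{proof}

\section{Proof of the irreducibility theorem}

\subsection{}\label{koszul}
Let $\lambda_1,\dots,\lambda_n\in K$ be algebraically independent over
$k$. Embed $B=k[t_1,\dots,t_n]$ in $K$ by $t_i\mapsto\lambda_i$; then $K$
is flat over $B$. For a $B$-module $W$, let $C(W)$ be the Koszul complex,
in homological degrees $0,\dots,n$, of the commuting operators
$t_i\otimes1-1\otimes\lambda_i$ on $W\otimes_kK$.

\begin{lemma}
$C(W)$ is a resolution of $K\otimes_BW$.
\end{lemma}

\begin{proof}
The elements $t_i-\lambda_i$ form a regular sequence in
$K[t_1,\dots,t_n]$, so $C(B)$ is a resolution of $K$ by free $B$-modules.
Hence $C(W)=C(B)\otimes_BW$ computes $\Tor^B_i(K,W)$, which vanishes for
$i>0$.
\end{proof}

\subsection{}\label{key}
Let $L_1,\dots,L_n\in D$ be commuting operators.

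\begin{proposition}
Let $N$ be a left $D_K$-module, and let $v\in N$ satisfy
$L_iv=\lambda_iv$ for all $i$. If $Pv=0$ for some non-zero $P\in D$, then
$v=0$.
\end{proposition}

\begin{proof}
Let $Q$ be the skew field of fractions of $D$. Let $W$ be $D$ or $Q$, with
$t_i$ acting as left multiplication by $L_i$. Since $W$ is a flat right
$D$-module, Lemma \ref{koszul} shows that $C(W)$ is a flat resolution of
the right $D_K$-module $K\otimes_BW$. Tensor it with $N$. We have
$(W\otimes_kK)\otimes_{D_K}N=W\otimes_DN$, and the top homology of a
Koszul complex is the common kernel of its operators. Thus, naturally in
$W$,
\[
\Tor_n^{D_K}(K\otimes_BW,\,N)
=\{u\in W\otimes_DN:\ L_iu=\lambda_iu\ \text{ for all } i\}.
\]
The map $K\otimes_BD\to K\otimes_BQ$ is injective, and $\Tor_n^{D_K}(-,N)$
preserves injections by \ref{facts}(b). Therefore the map
$N\to Q\otimes_DN$ is injective on the common eigenspace containing $v$.
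But it sends $v$ to $1\otimes v=P^{-1}\otimes Pv=0$.
\end{proof}

\subsection{}\label{pf}
Now choose algebraically independent $L_1,\dots,L_n\in A$. Take $K=F$, and
let $\lambda_i$ be the element $L_i$ regarded as a scalar in $F$.

\begin{proof}[Proof of Theorem \ref{irr}]
\emph{Irreducibility.} The module $\MM_S=D\otimes_AF$ is non-zero, since
$D$ is a domain. Let $M$ be a non-zero submodule. Clearing a denominator,
we find a non-zero $P\in D$ with $P\one\in M$. By Proposition \ref{key},
the image of the generator $\one$ in $\MM_S/M$ is zero. Hence $M=\MM_S$.

\emph{Holonomicity.} Let $t_i$ act on $D$ as right multiplication by
$L_i$. By Lemma \ref{koszul}, $C(D)$ is a free resolution of the left
$D_F$-module $D\otimes_BF$. The functor $\Hom_{D_F}(-,D_F)$ turns it into
the complex $C(D)$ for left multiplication, with degrees $i$ and $n-i$
interchanged. By the same lemma, $\Ext^i_{D_F}(D\otimes_BF,D_F)=0$ for
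$i\ne n$. So $D\otimes_BF$ and its quotient $\MM_S$ are holonomic, by
\ref{facts}(c).
\end{proof}

\begin{remark}
If $X$ is not affine, $\MM_\lambda$ is the sheaf $\mathcal D_X\otimes_AK$.
Holonomicity is local. The restriction maps
$D(X')\otimes_AF\to D(X'')\otimes_AF$, for non-empty affine open subsets
$X''\subset X'$ of $X$, are injective. So a non-zero submodule of $\MM_S$
is non-zero on every affine chart, and equals $\MM_S$ there. The global
sections of $\MM_S$ are still $D(X)\otimes_AF$, and Sections 1--3 apply
unchanged.
\end{remark}

\subsection{The formal case}
The proof of irreducibility used only that $D$ is a Noetherian domain and
that $\Tor_{n+1}^{D_F}(-,N)=0$ for quotients $N$ of $\MM_S$. It therefore
also gives the formal version \cite[Theorem 4.2]{BEG}. There
$D=k[[x_1,\dots,x_n]][\partial_1,\dots,\partial_n]$, and $\MM_S$ is
assumed to be finitely generated over the Noetherian ring
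$\OO_F=k[[x]]\otimes_kF$.

Indeed, $k[[x]]$ is a simple $D$-module with only scalar endomorphisms, so
$0$ and $\OO_F$ are the only ideals of $\OO_F$ stable under the
$\partial_i$. The Fitting ideals of a module with connection are stable.
Hence $N$ is projective over $\OO_F$, and its Spencer resolution is a
projective resolution of length $n$ over $D_F$.

\appendix
\section{The vanishing of $\Tor_{n+1}$}

\subsection{}\label{weyl}
We recall a proof of the classical fact \ref{facts}(b), to make clear that
it does not depend on Bernstein's inequality. Write $w(R)$ for the weak
global dimension of a ring $R$. For an Ore extension
$T=R[\partial;\delta]$ we have $w(T)\le w(R)+1$, by the exact sequence
\[
0\to T\otimes_RN\to T\otimes_RN\to N\to0,\qquad
s\otimes v\mapsto s\partial\otimes v-s\otimes\partial v .
\]

\begin{lemma}[Roos]
$w(D(\mathbb A^n_K))\le n$ for every field $K$ of characteristic zero.
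\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The ring
$R=D(\mathbb A^n_K)$ is an iterated Ore extension, so $m=w(R)$ is finite.
Let $R_1$ and $R_2$ be its localizations at $K[x_n]\setminus0$ and
$K[\partial_n]\setminus0$. Each is an Ore extension of
$D(\mathbb A^{n-1}_{K(t)})$, so $w(R_j)\le n$.

For a left $R$-module $N$, the operators $x_n$ and $\partial_n$ are
locally finite on the kernel of $N\to\bigoplus_jR_j\otimes_RN$. If $v$ is
in this kernel, the space $K[x_n]K[\partial_n]v$ is finite-dimensional and
stable under both. Taking the trace of $[\partial_n,x_n]=1$ gives $v=0$.
Since $\Tor^R_m$ is left exact, for every right module $W$ we get
\[
\Tor_m^R(W,N)\hookrightarrow\bigoplus_j\Tor_m^R(W,R_j\otimes_RN)
=\bigoplus_j\Tor_m^{R_j}(W\otimes_RR_j,\,R_j\otimes_RN).
\]
Hence $m\le n$.
\end{proof}

\subsection{}
Let $N$ be a $D(Y)$-module. Suppose first that $Y$ has \'etale coordinates
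$x_1,\dots,x_n$. The functor
$D(Y)\otimes_{D(\mathbb A^n_K)}-=\OO(Y)\otimes_{K[x]}-$ is exact and
preserves flatness. So $\OO(Y)\otimes_{K[x]}N$ has flat dimension at most
$n$, by Lemma \ref{weyl}. Let $\varepsilon\in\OO(Y)\otimes_{K[x]}\OO(Y)$
be the idempotent of the diagonal. Derivations kill idempotents, so
$v\mapsto\varepsilon(1\otimes v)$ is a $D(Y)$-linear section of
$\OO(Y)\otimes_{K[x]}N\to N$. Hence $N$ has flat dimension at most $n$.

In general, cover $Y$ by finitely many principal open subsets with \'etale
coordinates. This gives an exact \v Cech complex
$0\to N\to N^0\to\dots\to N^s\to0$. Localization is flat, so each $N^j$
has flat dimension at most $n$ over $D(Y)$. For $i>n$ we obtain
$\Tor_i(-,N)\simeq\Tor_{i+s}(-,N^s)=0$. \qed

\end{document}
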